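\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Cb}{\mathsf{Cb}}
\newcommand{\bif}{\mathrm{bif}}
\newcommand{\um}{\underline m}
\newcommand{\un}{\underline n}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Misiurewicz polynomials and the maximum principle]{Distribution of Misiurewicz polynomials:\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
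Gauthier and Vigny proved that Misiurewicz polynomials with prescribed combinatorics, weighted by their number of critical portraits, equidistribute toward the bifurcation measure. We give a short proof in every degree. The difficult point is the continuity of the landing map at almost every critical portrait. It was obtained from the theory of real laminations, the topological Collet--Eckmann property and a rigidity theorem. We deduce it instead from the maximum principle in parameter space.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The moduli space $\mathcal P_d$ of critically marked polynomials of degree $d\ge2$ carries a natural probability measure $\mu_\bif$, the normalized top power of DeMarco's bifurcation current \cite{DeM,BB,DF}. Dujardin and Favre \cite{DF} identified its support as the closure of the set of \emph{Misiurewicz} polynomials, those whose critical points are all strictly preperiodic. One then wants to know how these polynomials are spread over the support.

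For $d=2$, the distribution of postcritically finite parameters was found by Levin \cite{Le} using potential theory. In higher degree, Favre and Gauthier \cite{FG} used arithmetic methods, under restrictions on the periods and preperiods. Gauthier and Vigny \cite{GV} obtained a statement free of such restrictions by prescribing the combinatorics of the external angles. Their theorem is the subject of this note.

\medskip

Let $\Cb$ be the space of critical portraits and $\mu_\Cb$ its natural probability measure. A portrait $\Theta$ defines a stretching ray $r\mapsto\Phi(\Theta,r)$ of polynomials, and the \emph{landing map} $e$ is the limit of this ray as $r\to0$. It sends $\mu_\Cb$ to $\mu_\bif$, and it sends strictly preperiodic portraits, called Misiurewicz portraits, to Misiurewicz polynomials. Section~\ref{sec:prelim} gives the definitions.

For $(d-1)$-tuples of integers $\um,\un$ with $m_j>n_j\ge1$, let $\mathsf C^*(\um,\un)$ be the set of portraits $(\Theta_0,\dots,\Theta_{d-2})$ such that every angle $\alpha\in\Theta_j$ satisfies $d^{m_j}\alpha=d^{n_j}\alpha$ and is not periodic. For $d=2$ and $n_0=1$ this set is empty and there is no measure to consider, so we leave that case out. Write $\mathcal N_\Cb(P)$ for the number of Misiurewicz portraits which land at the class $\{P\}\in\mathcal P_d$.

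\begin{Theorem}[{\cite[Theorem 1]{GV}}]\label{tm:distrib}
Suppose that $m_{k,j}>n_{k,j}\ge1$ and that $m_{k,j}\to\infty$ as $k\to\infty$, for every $j$. Let $X_k\subset\mathcal P_d$ be the set of landing points of the portraits in $\mathsf C_k^*:=\mathsf C^*(\um_k,\un_k)$. Then the probability measures
\[
\mu_k:=\frac1{\Card(\mathsf C^*_k)}\sum_{\{P\}\in X_k}\mathcal N_\Cb(P)\,\delta_{\{P\}}
\]
converge weakly to $\mu_\bif$.
\end{Theorem}

The sets $\mathsf C_k^*$ equidistribute in $\Cb$ for elementary reasons. The difficulty is that $e$ is a priori only measurable, so that its values on a countable set could be unrelated to $\mu_\bif$. The next statement removes this difficulty.

\begin{Theorem}\label{tm:cont}
For $\mu_\Cb$-almost every $\Theta$, we have $\Phi(\Theta',r)\to e(\Theta)$ as $(\Theta',r)\to(\Theta,0)$.
\end{Theorem}

In \cite[\S4.2]{GV} this is proved in the dynamical plane, from three substantial results. A typical landing point is topologically Collet--Eckmann \cite{Sm,DF}. Kiwi's theory of real laminations \cite{Ki1,Ki2} conjugates it, on its Julia set, to any other cluster value of $\Phi$. The rigidity theorem of Przytycki and Rohde \cite{PR} then makes the conjugacy affine. We know of no other proof of Theorem~\ref{tm:distrib}. More general rigidity theorems exist \cite{KvS,GP}, as well as finer descriptions of typical parameters \cite{BiH}, but these too are deep results.

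\medskip

Our proof uses none of them. Apart from the facts about $\Phi$ and $e$ quoted above, its only dynamical input is the classical theory of rational external rays. The idea is easiest to describe for $p_c(z)=z^2+c$. Let $c_*$ be the landing point of a typical parameter ray. For infinitely many $s$, its angle lies in an arc $J$ which $s$ doublings map bijectively onto one fixed arc $I$, and whose boundary rays land together. Let $\K_s$ be the set of parameters whose critical value lies between these two rays, at potential at most $2^{-s}$. On the boundary of $\K_s$, the function $c-c_*$ is small by non-tangential convergence, except perhaps near the ends of the rays. But there $p_c^s(c)$ is close to the landing point $y(c)$ of the rays bounding $I$. Hence the product
\[
(c-c_*)\,\bigl(p_c^s(c)-y(c)\bigr)
\]
is small on the whole boundary, and therefore on $\K_s$. In degree $d$ we use one such correcting factor for each critical value, together with a discriminant which disposes of the parabolic parameters.

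Several ingredients are borrowed. The deduction of Theorem~\ref{tm:distrib} from Theorem~\ref{tm:cont} follows \cite[\S5]{GV}. The sets $\K_s$ are parapuzzle pieces in the spirit of Yoccoz \cite{Hu}. Our first pair of rays comes from the count of fixed points against fixed rays, as in \cite{GM}. We count its preimages as Lyubich counts inverse branches \cite{Ly}, and the times $s$ are an angular version of the hyperbolic times of Alves \cite{Al}. The maximum principle is the one for analytic polyhedra. It has been applied for other purposes on slices where some B\"ottcher coordinates are frozen, see \cite{Ga,Ok}.

\medskip

After the preliminaries of Section~\ref{sec:prelim}, we construct the arcs in Section~\ref{sec:comb} and prove non-tangential convergence in Section~\ref{sec:nt}. Theorem~\ref{tm:cont} is proved in Section~\ref{sec:cont} and Theorem~\ref{tm:distrib} in Section~\ref{sec:distrib}.

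\section{Preliminaries}\label{sec:prelim}

We write $\T=\R/\Z$, $\|t\|$ for the distance from $t$ to $0$ in $\T$, $|E|$ for the Lebesgue measure of $E$, and $M_d$ for multiplication by $d$. The indices $j$ and $l$ always range over $\{0,\dots,d-2\}$.

\subsection{The parameter space and external rays}

We work in the space $\Lambda\simeq\C^{d-1}$ of monic centered polynomials $Q$ with marked critical points $c_j$, and we set $v_j=Q(c_j)$. The projection $Q\mapsto\{Q\}$ onto $\mathcal P_d$ is the quotient by conjugation by the $(d-1)$-th roots of unity. Let $g_Q$ be the Green function of $Q$. The function $G(Q)=\max_j g_Q(c_j)$ is continuous and proper on $\Lambda$ \cite{BH}. The measure $\mu_\bif$ is proportional to $(dd^cG)^{d-1}$. Since $G$ is locally bounded, $\mu_\bif$ gives no mass to algebraic hypersurfaces.

The \emph{ray} $R_Q(t)$ is the gradient line of $g_Q$ which comes from infinity with B\"ottcher angle $t$. It stops if it reaches a critical point of $g_Q$, that is, an escaping point whose orbit contains some $c_j$. If this never happens, the ray is \emph{unbroken}. For $w=r+2\pi it$ with $r>0$ and $t\in\T$, let $\psi_Q(w)$ be the point of $R_Q(t)$ where $g_Q=r$, provided that the ray does not stop at a level $\ge r$. We call $t$ the angle of $w$.

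The map $\psi_Q$ is injective, its image contains $\{g_Q>G(Q)\}$, and $Q(\psi_Q(w))=\psi_Q(dw)$. Lifting by iterates of $Q$ shows that $(Q,w)\mapsto\psi_Q(w)$ is holomorphic on an open set. If $v_j=\psi_Q(w)$, we call $w$ the \emph{address} of $v_j$. By the implicit function theorem, having an address is an open condition on $Q$, and the address is holomorphic in $Q$.

\begin{lemma}\label{lm:broken}
If $\psi_Q(w)$ is not defined, then some $v_l$ has an address of the form $d^n(w+\tau)$ with $n\ge1$ and $\tau\ge0$.
\end{lemma}

\begin{proof}
The ray stops at a point $z$ of level $\re w+\tau$ for some $\tau\ge0$. Take the largest $n\ge1$ such that $Q^{n-1}(z)$ is a critical point $c_l$. The image of the ray under $Q^n$ reaches $v_l$. It does not stop there, because the orbit of $v_l$ contains no critical point.
\end{proof}

Let $\Delta_p(Q)$ be the discriminant of $Q^p(z)-z$. It is a polynomial on $\Lambda$, and it does not vanish at $z^d$. Thus $\{\Delta_p=0\}$ is a hypersurface.

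\begin{lemma}[Douady--Hubbard]\label{lm:DH}
Let $t$ have eventual period $p$ under $M_d$. Suppose that $R_Q(t)$ is unbroken and that $\Delta_p(Q)\ne0$. Then $R_Q(t)$ lands at a point $z$ which is eventually mapped to a repelling cycle. Moreover:
\begin{enumerate}
\item If the orbit of $z$ contains no critical point, then for $Q'$ near $Q$ the ray $R_{Q'}(t)$ is unbroken and lands at the holomorphic continuation of the preperiodic point $z$.
\item In any case, if $Q_k\to Q$ and the rays $R_{Q_k}(t)$ are unbroken, then $\psi_{Q_k}(r+2\pi it)\to\psi_Q(r+2\pi it)$ in the spherical metric, uniformly in $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is \cite[Expos\'e VIII, \S2, Propositions 2 and 3]{DH}, except for (2) when the orbit of $z$ contains a critical point. In that case choose $n$ with $d^nt$ periodic, and a small disk $D$ around $z$ with $Q^n(z)\notin Q^n(\partial D)$. Statement (2) holds for $d^nt$. So for a small $\rho>0$ and all large $k$, the part of $R_{Q_k}(t)$ below level $\rho$ starts in $D$ and cannot cross $\partial D$. Above level $\rho$ the convergence follows from the continuity of $\psi$.
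\end{proof}

If $G(Q)=0$, all rays are unbroken. In that case the rational rays landing at a given point are finite in number, and their angles have the same preperiod and period \cite[\S18]{Mi}.

\subsection{Critical portraits and the landing map}

A \emph{critical portrait} is a tuple $\Theta=(\Theta_0,\dots,\Theta_{d-2})$ of finite subsets of $\T$ with the following properties. The map $M_d$ sends $\Theta_j$ to a single angle $\theta_j$. Any two of the sets are equal, or disjoint and unlinked. Each $\Theta_j$ occurs exactly $\Card(\Theta_j)-1$ times. We write $\theta=(\theta_j)\in\T^{d-1}$ and say that $\Theta$ lies over $\theta$. The elements of $\bigcup_j\Theta_j$ are the \emph{critical angles}.

Let $\mathsf S$ be the set of pairs $\{\alpha,\alpha+q/d\}$ with $\alpha\in\T$ and $1\le q\le d-1$. It is a finite union of circles, which we endow with the measure $|\mathrm d\alpha|$. The portraits made of $d-1$ disjoint pairs form an open subset $\Cb_0$ of $\mathsf S^{d-1}$, whose boundary lies in $\bigcup_{j\ne l}\{\theta_j=\theta_l\}$. The measure $\mu_\Cb$ is the normalized restriction to $\Cb_0$ of the product measure. In particular, a property of almost every $\theta$ holds for almost every $\Theta$.

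The following results define the objects in Theorem~\ref{tm:distrib}.

\begin{theorem}[Goldberg, Dujardin--Favre, Kiwi]\label{tm:landing}\leavevmode
\begin{enumerate}
\item For $\Theta\in\Cb_0$ and $r>0$, there is a unique $Q=\Phi(\Theta,r)\in\Lambda$ such that, for all $j$, $g_Q(c_j)=r$ and the two rays with angles in $\Theta_j$ stop at $c_j$. The map $\Phi$ is continuous \textup{(\cite{Go}, \cite[\S7]{DF})}.
\item The limit $e(\Theta)=\lim_{r\to0}\Phi(\Theta,r)$ exists almost everywhere, and $\Theta\mapsto\{e(\Theta)\}$ sends $\mu_\Cb$ to $\mu_\bif$ \textup{(\cite[\S7]{DF})}.
\item For a Misiurewicz portrait $\Theta$, there is a unique Misiurewicz polynomial $e(\Theta)\in\Lambda$ whose rays with angles in $\Theta_j$ land at $c_j$ for all $j$. If $\Theta\in\Cb_0$, it is the limit of $\Phi(\Theta,r)$ as $r\to0$ \textup{(\cite{BFH}, \cite[\S5]{Ki2})}.
\end{enumerate}
\end{theorem}

For $\Theta\in\Cb_0$, the $d-1$ chords $\Theta_j$ cut the disk into $d$ regions. Their traces on $\T\setminus\bigcup_j\Theta_j$ are the \emph{sectors}. The map $M_d$ is injective on each sector and sends its closure onto $\T$. Two angles $a$ and $b$ have the \emph{same itinerary} if $d^na$ and $d^nb$ lie in a common sector for every $n\ge0$. We recall the proof of a standard fact.

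\begin{lemma}\label{lm:itin}
If $a$ and $b$ have the same itinerary, then the rays of $Q=\Phi(\Theta,r)$ with angles $a$ and $b$ are unbroken and land together.
\end{lemma}

\begin{proof}
The rays are unbroken because the orbits of $a$ and $b$ contain no critical angle. The disk $V=\{g_Q<dr\}$ contains no critical value. So $Q^{-1}(V)$ consists of $d$ disks, relatively compact in $V$ and mapped conformally onto $V$. By the Schwarz lemma, the diameters of the components of $Q^{-n}(V)$ tend to $0$. The rays with critical angles cut the plane into $d$ regions, one for each sector, and each region contains one of the $d$ disks. Hence, for every $n$, the tails of our two rays lie in the same component of $Q^{-n}(V)$.
\end{proof}

\section{Typical combinatorics}\label{sec:comb}

Given $\Theta\in\Cb_0$, we call \emph{$p$-cap} an open arc of $\T$ whose two endpoints are distinct, have eventual period $p$ and have the same itinerary. This section takes place entirely on the circle, and its purpose is the following statement.

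\begin{proposition}\label{prop:caps}
For almost every $\Theta$, there are an integer $p$, a point $\xi\in\T^{d-1}$ and an infinite set $\Sigma$ of positive integers with the following properties.
\begin{enumerate}
\item Each $\xi_j$ lies in arbitrarily short $p$-caps.
\item Let $I_j\ni\xi_j$ be sufficiently short $p$-caps. Then for all large $s\in\Sigma$, each $\theta_j$ lies in a component $J_j$ of $M_d^{-s}(I_j)$ which is a $p$-cap, and
\begin{equation}\label{eq:nice}
M_d^n(\partial J_j)\cap\overline{J_l}=\emptyset\qquad\text{for all $j,l$ and all $n\ge1$.}
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Existence of many caps}

\begin{lemma}\label{lm:many}
Suppose that every $\theta_j$ has a dense orbit. Then for some $p$, the set $E$ of angles which lie in arbitrarily short $p$-caps has positive measure.
\end{lemma}

\begin{proof}
There are $d$ sectors and $d-1$ fixed angles, so some sector $S$ contains no fixed angle. Let $A$ be the compact set of angles whose orbit stays in $\overline S$. Since $M_d(\overline S)=\T$, it is non-empty and $M_d(A)=A$. It contains no critical angle, because these have dense orbits. So $A\subset S$, and $M_d|_A$ is a homeomorphism. Its inverse is uniformly continuous, and therefore divides small distances by $d$. Applying this inverse repeatedly to a finite cover of $A$ by small sets, we see that $A$ is finite. Thus $A$ contains a cycle, of period $p\ge2$. Two distinct angles $a,b$ of this cycle have the same itinerary.

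Let $\mathcal F_0$ consist of the two components of $\T\setminus\{a,b\}$. Let $\mathcal F_{n+1}$ consist of those components of $M_d^{-1}(I)$, $I\in\mathcal F_n$, which contain no critical angle. Critical angles are irrational, so the closure of such a component lies in one sector. Hence $\mathcal F_n$ is a family of disjoint $p$-caps, with lengths between $\|a-b\|d^{-n}$ and $d^{-n}$. Let $N_n$ be their number and $E_n$ their union. Each $j$ with $\theta_j\in E_n$ causes at most two components to be discarded, so
\[
N_{n+1}-2\ \ge\ d\,(N_n-2)+2\Card\{j\,;\ \theta_j\notin E_n\},\qquad N_0=2 .
\]
At least one arc is discarded at the first step, so $d^m\theta_0\notin E_1$ for some $m$. As $M_d(E_{n+1})\subset E_n$, this gives $\theta_0\notin E_{m+1}$. Therefore $N_n\ge d^{n-m-2}$ for $n\ge m+2$, and $|E_n|$ is bounded away from $0$. The set $E$ contains $\limsup E_n$, which has positive measure.
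\end{proof}

\subsection{Pulling caps back along the critical orbits}

\begin{proof}[Proof of Proposition~\ref{prop:caps}]
Call an integer $s\ge1$ \emph{$\varepsilon$-good} for $\theta$ if
\begin{equation}\label{eq:good}
\|d^n\theta_j-\theta_l\|>\varepsilon d^{\,n-s}\qquad\text{for all $j,l$ and all $1\le n\le s$.}
\end{equation}
Each map $\theta\mapsto d^n\theta_j-\theta_l$ sends Lebesgue measure to Lebesgue measure. So for a given $s$, condition \eqref{eq:good} fails on a set of measure at most $4d^2\varepsilon$. Let $b_\varepsilon(\theta)$ be the lower density of the set of integers which are not $\varepsilon$-good. Fatou's lemma gives $\int b_\varepsilon\le4d^2\varepsilon$. Since $b_\varepsilon$ is monotone in $\varepsilon$, it tends to $0$ almost everywhere as $\varepsilon\to0$. Also, by Birkhoff's theorem, the sequence $(d^s\theta)_s$ is equidistributed in $\T^{d-1}$ for almost every $\theta$.

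Fix $\Theta$ such that $\theta$ has both properties, and take $p$ and $E$ from Lemma~\ref{lm:many}. Let $L_\varepsilon$ be the compact set of limit points of $d^s\theta$ along $\varepsilon$-good times. Any neighborhood of $L_\varepsilon$ contains $d^s\theta$ for all large $\varepsilon$-good $s$, so equidistribution gives $|L_\varepsilon|\ge1-b_\varepsilon(\theta)$. For small $\varepsilon$ we can therefore choose $\xi\in L_\varepsilon\cap E^{d-1}$, and (1) holds. Let $\Sigma$ be an infinite set of $\varepsilon$-good times along which $d^s\theta\to\xi$.

Let $I_j\ni\xi_j$ be $p$-caps shorter than $\varepsilon/2$. For large $s\in\Sigma$ we have $d^s\theta_j\in I_j$, which defines $J_j$. For $0\le n\le s$, the arc $M_d^n(\overline{J_j})$ contains $d^n\theta_j$ and is shorter than $\varepsilon d^{\,n-s}/2$. By \eqref{eq:good}, it is disjoint from every $\overline{J_l}$ when $1\le n\le s$. In particular, for $0\le n<s$ it contains no critical angle, since its image contains no $\theta_l$. Hence $J_j$ is a $p$-cap. For $n>s$, the set $M_d^n(\partial J_j)$ lies in the orbit of $\partial I_j$, a fixed finite set of rational angles. As $\overline{J_l}$ shrinks to the irrational angle $\theta_l$, \eqref{eq:nice} holds for large $s$.
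\end{proof}

\section{Non-tangential convergence}\label{sec:nt}

Theorem~\ref{tm:landing} concerns radial limits, with all critical points at the same level. We need to let the levels differ by a bounded factor. For $0<\delta<1$, let $A_s(\theta,\delta)$ be the set of $Q\in\Lambda$ such that every $v_j$ has an address $r_j+2\pi it_j$ with
\[
\delta d^{-s}\le r_j\le d^{-s}\qquad\text{and}\qquad\|t_j-\theta_j\|\le d^{-s}.
\]

\begin{proposition}\label{prop:nt}
For almost every $\Theta$, there is a finite set $Z\subset\Lambda$ with the following property. If $h$ is a polynomial on $\Lambda$ which vanishes on $Z$ and $0<\delta<1$, then $\sup_{A_s(\theta,\delta)}|h|\to0$ as $s\to\infty$.
\end{proposition}

\begin{proof}
We may restrict to a small box of $\T^{d-1}$ on which the coordinates are pairwise distinct. The portraits lying over a point $t$ of this box are then $\Theta^1(t),\dots,\Theta^q(t)$, and they move with $t$ by translation. By Egorov's theorem and Lebesgue's density theorem, almost every $\theta$ in the box is a density point of a compact set on which $\Phi(\Theta^a(t),d^{-s-1})$ converges uniformly to $e(\Theta^a(t))$, for all $a$. On that set the limits are continuous. Fix such a $\theta$ with $d^n\theta_j\ne\theta_l$ for all $j,l$ and $n\ge1$, and put $Z=\{e(\Theta^1(\theta)),\dots,e(\Theta^q(\theta))\}$.

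Let $B\subset\C^{d-1}$ be the box defined by $\delta/2<\re\zeta_j<2$ and $|\im\zeta_j|<7$. For large $s$, let $\Omega_s\subset\Lambda$ be the open set of polynomials whose critical values have addresses $2\pi i\theta_j+d^{-s}\zeta_j$ with $\zeta\in B$. The holomorphic map $\pi_s:\Omega_s\to B$, $Q\mapsto\zeta$, sends $A_s(\theta,\delta)$ into a fixed compact subset of $B$.

We claim that $\pi_s$ is proper for large $s$. Suppose that $\pi_s(Q_k)$ converges in $B$, and let $w_j$ be the limits of the addresses. As $G$ is proper, we may assume that $Q_k\to Q$. If some $\psi_Q(w_j)$ were undefined, Lemma~\ref{lm:broken} and the continuity of addresses would give $w_l=d^n(w_j+\tau)$ with $n\ge1$ and $\tau\ge0$. Taking real parts gives $d^n\le4/\delta$, and taking angles then gives $\|d^n\theta_j-\theta_l\|=O(d^{-s})$. This is impossible for large $s$. So $\psi_Q(w_j)$ is defined, it equals $v_j$ by continuity, and $Q\in\Omega_s$.

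Thus $\pi_s$ is a finite branched covering \cite[\S15.1]{Ru}. Consider the real slice $B_1=\{\zeta\in B\,;\ \re\zeta_j=1\text{ for all }j\}$. A polynomial in the fiber of $\zeta\in B_1$ has distinct critical values, all at level $d^{-s}$. So this fiber consists of the polynomials
\[
\Phi(\Theta^a(t),d^{-s-1}),\qquad t=\theta+d^{-s}\im\zeta/2\pi,\quad 1\le a\le q .
\]
Since $B_1$ lies in no proper analytic subset of $B$, the degree of $\pi_s$ is $q$. For $1\le m\le q$, the functions
\[
f_{s,m}(\zeta)=\sum_{\pi_s(Q)=\zeta}h(Q)^m\qquad\text{(with multiplicities)}
\]
are holomorphic on $B$ and bounded independently of $s$. By the choice of $\theta$ and $Z$, they tend to $0$ in measure on $B_1$. Every normal limit therefore vanishes on $B_1$, hence on $B$. By Montel's theorem $f_{s,m}\to0$ locally uniformly. By Newton's identities, so does the maximum of $|h|$ on the fiber $\pi_s^{-1}(\zeta)$.
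\end{proof}

\section{Continuity of the landing map}\label{sec:cont}

\subsection{A maximum principle}\label{sec:max}

Fix integers $p,s\ge1$ and open arcs $J_j$ satisfying \eqref{eq:nice}, each with two distinct endpoints of eventual period $p$. Suppose that the two rays of $Q$ with angles in $\partial J_j$ are unbroken and land at a common point $x_j=x_j(Q)$. They then bound an open set $W_j(Q)$, the \emph{wake}, which contains the rays with angles in $J_j$. Since distinct rays are disjoint,
\begin{equation}\label{eq:wake}
\psi_Q(w)\in\overline{W_j(Q)}\quad\Longleftrightarrow\quad\text{the angle of $w$ lies in }\overline{J_j}.
\end{equation}
Let $\K_s$ be the set of $Q\in\Lambda$ such that $\Delta_p(Q)\ne0$ and, for every $j$,
\[
W_j(Q)\text{ is defined},\qquad v_j\in\overline{W_j(Q)},\qquad g_Q(v_j)\le d^{-s}.
\]
On $\K_s$ we consider the function
\[
H_s(Q)=\Delta_p(Q)\prod_j\bigl(Q^s(v_j)-Q^s(x_j)\bigr).
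\]
The set $\K_s$ lies in the compact set $\{G\le1\}$, and $g_Q\le1$ at $Q^s(v_j)$ and $Q^s(x_j)$. So all the factors of $H_s$ are bounded independently of $s$.

\begin{lemma}\label{lm:closed}
The set $\K_s$ is closed in $\{\Delta_p\ne0\}$, and $H_s$ is continuous on it.
\end{lemma}

\begin{proof}
Let $Q_k\in\K_s$ tend to $Q$, with $\Delta_p(Q)\ne0$. Suppose that a ray of $Q$ with angle in $\partial J_j$ is broken. By Lemma~\ref{lm:broken} and \eqref{eq:nice}, some $v_l$ has an address whose angle is not in $\overline{J_l}$. The same is then true for $Q_k$ with $k$ large, which contradicts \eqref{eq:wake}. So these rays are unbroken. By Lemma~\ref{lm:DH}(2), they are uniform limits of the corresponding rays of $Q_k$. Hence they land together, $x_j(Q_k)\to x_j(Q)$, and the conditions on $v_j$ pass to the limit.
\end{proof}

\begin{lemma}\label{lm:max}
Let $h$ be a polynomial on $\Lambda$ such that $hH_s$ is not identically zero on $\K_s$. Then $|hH_s|$ attains its maximum on $\K_s$ at a polynomial for which every $v_j$ has an address $r_j+2\pi it_j$, with $t_j\in\overline{J_j}$, and with $r_j=d^{-s}$ or $t_j\in\partial J_j$.
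\end{lemma}

\begin{proof}
Since $|hH_s|\le C|\Delta_p|$, Lemma~\ref{lm:closed} shows that the subset $\{|hH_s|\ge\eta\}$ of $\K_s$ is compact for every $\eta>0$. So the maximum is attained on a compact set. In this set choose $Q$ of largest Euclidean norm in $\Lambda\simeq\C^{d-1}$.

No $x_j$ has a critical point in its orbit. Otherwise some $v_l$ would be the landing point of a ray with angle in $M_d^n(\partial J_j)$, $n\ge1$. By \eqref{eq:nice} and \eqref{eq:wake} this ray is disjoint from $\overline{W_l(Q)}$, so $v_l\in\partial W_l(Q)$. As $v_l$ does not escape, it would equal $x_l$, and $H_s(Q)$ would vanish. By Lemma~\ref{lm:DH}, the wakes are therefore defined and move continuously on a neighborhood of $Q$ in $\Lambda$, and $H_s$ is holomorphic there.

Call $j$ \emph{free} if $v_j\in W_j(Q)$ and $g_Q(v_j)<d^{-s}$. This is an open condition. If $j$ is not free, then, since $v_j\ne x_j$, either $v_j$ lies on one of the two boundary rays or $g_Q(v_j)=d^{-s}>G(Q)$. In both cases $v_j$ has an address of the required form. It remains to show that no index is free.

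Suppose that one is. Freezing the addresses of the $v_j$ with $j$ not free imposes at most $d-2$ holomorphic equations near $Q$. They define an analytic germ of positive dimension, which lies in $\K_s$ by \eqref{eq:wake}. This germ contains a non-constant holomorphic disk centered at $Q$. By the maximum principle, $hH_s$ is constant on the disk. By the choice of $Q$, the Euclidean norm on the disk is then largest at the center. This forces the disk to be constant, a contradiction.
\end{proof}

\subsection{Continuity almost everywhere: Theorem~\ref{tm:cont}}

\begin{proof}[Proof of Theorem~\ref{tm:cont}]
By Theorem~\ref{tm:landing}(2), and since $\mu_\bif$ does not charge hypersurfaces, almost every $\Theta$ satisfies $\Delta_p(e(\Theta))\ne0$ for all $p$. Fix such a $\Theta$ for which Propositions~\ref{prop:caps} and~\ref{prop:nt} hold, and let $p,\xi,\Sigma,Z$ be given by them.

Let $\mathcal I$ be the set of cluster values of $\Phi$ at $(\Theta,0)$. It is the decreasing intersection of the continua $\overline{\Phi(U_\rho\times(0,\rho))}$, where $U_\rho\subset\Cb_0$ is the ball of small radius $\rho$ around $\Theta$. So $\mathcal I$ is connected. We shall prove that
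\begin{equation}\label{eq:goal}
\mathcal I\subset Z\cup\{\Delta_p=0\}.
\end{equation}
Then $e(\Theta)$ is an isolated point of $\mathcal I$, so $\mathcal I$ is a single point and the theorem follows.

Let $P\in\mathcal I$ with $\Delta_p(P)\ne0$, and let $h$ be a polynomial vanishing on $Z$. We must show that $h(P)=0$. Since $G(P)=0$, we may thin out $\Sigma$ so that $P^s(v_j)$ converges along $\Sigma$ to a point $z_j$, for every $j$. Only finitely many rational rays of $P$ land at $z_j$. So we can fix $p$-caps $I_j\ni\xi_j$, short enough for Proposition~\ref{prop:caps}(2), such that the rays of $P$ with angles in $\partial I_j$ do not land at $z_j$. For large $s\in\Sigma$ we obtain caps $J_j$, and with them $\K_s$ and $H_s$ as in \S\ref{sec:max}. For $Q\in\K_s$, the point $Q^s(x_j)$ is the landing point $y_j(Q)$ of the two rays with angles in $\partial I_j$, and these angles do not depend on $s$.

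\smallskip
\emph{Step 1: $P\in\K_s$, and $|H_s(P)|$ has a positive limit.}
Write $P=\lim Q_k$, where $Q_k=\Phi(\Theta^{(k)},r_k)$ and $(\Theta^{(k)},r_k)\to(\Theta,0)$. Fix $s$. The orbit of $\partial J_j$ is finite and avoids the critical angles of $\Theta$, so $J_j$ is also a cap for $\Theta^{(k)}$ when $k$ is large. By Lemma~\ref{lm:itin}, $W_j(Q_k)$ is defined. The address of $v_j(Q_k)$ has real part $dr_k\to0$, and its angle tends to $\theta_j\in J_j$. So $Q_k\in\K_s$ for large $k$, and $P\in\K_s$ by Lemma~\ref{lm:closed}. As $s\to\infty$ in $\Sigma$,
\[
|H_s(P)|\longrightarrow|\Delta_p(P)|\prod_j|z_j-y_j(P)|>0 .
\]

\smallskip
\emph{Step 2: $\sup_{\K_s}|hH_s|\to0$.}
Suppose not, and pass to a subsequence along which this supremum is bounded away from $0$. Let $Q_s$ be the maximum point given by Lemma~\ref{lm:max}, and let $r_j+2\pi it_j$ be its addresses. All the factors of $hH_s$ are bounded, so each of them has modulus at least some $\eta>0$ at $Q_s$. We may assume that $Q_s\to Q_\infty$. Then $\Delta_p(Q_\infty)\ne0$ and $G(Q_\infty)=0$.

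Apply Lemma~\ref{lm:DH}(2) at $Q_\infty$. It gives $\delta\in(0,1)$ such that, for large $s$ and all $j$, the points of level less than $\delta$ on the rays of $Q_s$ with angles in $\partial I_j$ are at distance less than $\eta$ from $y_j(Q_s)$. If $t_j\in\partial J_j$, then $Q_s^s(v_j)$ is the point of level $d^sr_j$ on one of these rays. Its distance to $y_j(Q_s)$ is at least $\eta$, so $d^sr_j\ge\delta$. If $t_j\notin\partial J_j$, then $d^sr_j=1$. In both cases $\|t_j-\theta_j\|\le|J_j|\le d^{-s}$. Thus $Q_s\in A_s(\theta,\delta)$, and Proposition~\ref{prop:nt} gives $h(Q_s)\to0$. This contradicts $|h(Q_s)|\ge\eta$.

\smallskip
The two steps together give $h(P)=0$, which proves \eqref{eq:goal}.
\end{proof}

\section{Distribution of Misiurewicz combinatorics}\label{sec:distrib}

\subsection{Counting portraits}

Let $\nu_k$ be the uniform probability measure on $\mathsf C_k^*$.

\begin{lemma}\label{lm:count}
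We have $\nu_k(\Cb_0)\to1$, and $\nu_k|_{\Cb_0}$ converges weakly to $\mu_\Cb$.
\end{lemma}

\begin{proof}
For $m>n\ge1$, the solutions of $d^m\alpha=d^n\alpha$ form a subgroup $\Gamma$ of $\T$ of order $d^n(d^{m-n}-1)$, which contains $1/d$. Its periodic elements form a subgroup $\Gamma_0$ of order $d^{m-n}-1$. For $1\le q\le d-1$, the pair $\{\alpha,\alpha+q/d\}$ consists of non-periodic elements of $\Gamma$ exactly when $\alpha$ lies in $\Gamma$ and outside the two disjoint cosets $\Gamma_0$ and $\Gamma_0-q/d$. Up to an error of at most $3$, the number of such $\alpha$ in an arc $I$ is $\gamma|I|$, where
\[
\gamma=(d^n-2)(d^{m-n}-1)\ge d^m/6 .
\]
Here we used that $d^n\ge3$. Note that $\gamma$ does not depend on $q$. So these pairs equidistribute in $\mathsf S$ as $m\to\infty$, uniformly in $n$.

Take the product over $j$ and restrict it to $\Cb_0$, an open set whose boundary has measure zero. We find that $\mathsf C_k^*\cap\Cb_0$ equidistributes toward $\mu_\Cb$, and that for large $k$ it has at least $c\prod_jd^{m_{k,j}}$ elements, with $c>0$.

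A portrait outside $\Cb_0$ has $\Theta_l=\Theta_{l'}$ for some $l\ne l'$. For a portrait of $\mathsf C_k^*$, there are at most $2^dd^{m_{k,j}}$ possibilities for each $\Theta_j$. Hence $\nu_k(\Cb\setminus\Cb_0)=O\bigl(\sum_ld^{-m_{k,l}}\bigr)$, which tends to $0$.
\end{proof}

\subsection{Equidistribution: Theorem~\ref{tm:distrib}}

\begin{proof}[Proof of Theorem~\ref{tm:distrib}]
The rays landing at a critical point of a Misiurewicz polynomial all have the same preperiod and period. Conjugation by a $(d-1)$-th root of unity adds to all angles a fixed point of $M_d$, and so preserves these two integers. Hence every Misiurewicz portrait which lands at a point of $X_k$ belongs to $\mathsf C_k^*$. In other words, $\mu_k$ is the image of $\nu_k$ under $\Theta\mapsto\{e(\Theta)\}$.

At the points of $\Cb_0$ where $\Phi(\Theta,r)$ has no limit as $r\to0$, let $e(\Theta)$ be any accumulation point. Let $\varphi$ be a continuous function on $\mathcal P_d$. The function $f(\Theta)=\varphi(\{e(\Theta)\})$ is bounded, and by Theorem~\ref{tm:cont} it is continuous at almost every point of $\Cb_0$. Lemma~\ref{lm:count} and Theorem~\ref{tm:landing}(2) now give
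\[
\int\varphi\,d\mu_k=\int f\,d\nu_k\longrightarrow\int f\,d\mu_\Cb=\int\varphi\,d\mu_\bif .\qedhere
\]
\end{proof}

\begin{remark}
The last paragraph applies to any sequence of finite sets of portraits which equidistributes toward $\mu_\Cb$. Keeping the two cosets in Lemma~\ref{lm:count}, instead of removing them, treats the portraits in which every $\Theta_j$ contains an angle of period dividing $n_{k,j}$, where $n_{k,j}\to\infty$. This gives the convergence statement of \cite[Theorem~2]{GV} for parabolic combinatorics. We do not reprove that the landing points in that case are parabolic.
\end{remark}

\end{document}
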